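\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Characteristic invariants of arbitrary order\\ and Darboux integrable gas flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the equations of one-dimensional gas dynamics have
invariants of the acoustic characteristics, with no bound on the order
of the invariants. For a given analytic equation of state and entropy
distribution, a nonconstant invariant exists only in the classical
cases of Martin and Ludford. The Darboux integrable cases are listed
completely by a Wronskian formula. For the full system, in which the
entropy is unknown, an acoustic invariant exists if and only if the
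impedance depends on the pressure alone. Transverse
magnetohydrodynamics never has one. We also prove the converse of the
theorem of Kaptsov and Zabluda on invariants in several space
variables.
\end{abstract}

\section{Introduction}

Riemann's theory of plane waves in a gas rests on two functions that
are constant along the acoustic characteristics. In general they are
lost when the entropy varies from particle to particle. Martin
\cite{Mar1} reduced a flow with a given entropy distribution to the
Monge--Amp\`ere equation
\begin{equation}
 Z_{mm}Z_{pp}-Z_{mp}^2+f(m,p)^2=0 .                     \label{MA}
\end{equation}
Here $m$ is the mass coordinate, $p$ is the pressure, and $1/f=\rho c$
is the impedance, the product of the density and the sound speed.
Martin \cite{Mar2} and Ludford \cite{Lud} studied the intermediate
integrals of \eqref{MA}; see also \cite{LM,RY}. These generalized
Riemann invariants exist when
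\begin{equation}
 f=\ell_0^{-2}F(\ell_1/\ell_0),                          \label{Lud}
\end{equation}
where $F$ is an arbitrary function and $\ell_0,\ell_1$ are linearly
independent affine functions of $m$ and $p$, one of which may be
constant.

The method of Darboux \cite{Dar,Gour} admits invariants that contain
derivatives of any order. An equation is called Darboux integrable if
each family of characteristics has two independent invariants. For a
second order hyperbolic equation this property is equivalent to the
termination of the Laplace sequences of its linearization
\cite{SZ,AK,JA}. The criterion does not bound the number of steps, and
it does not tell which functions $f$ occur.

Higher invariants in gas dynamics have mostly been sought order by
order. Kaptsov \cite{Kap} found the equations of state for which the
nonisentropic system has acoustic invariants of order zero or one.
Kaptsov and Zabluda \cite{KZ} gave two examples of order two. They also
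proved that, for a system in several space variables, a function of
positive order that is constant along a vector field is an invariant of
characteristics. For isentropic flows, Aksenov, Druzhkov and Kaptsov
\cite{ADK} classified the invariants of order one, treated order two
for polytropic gases, and described an infinite sequence of integrable
polytropic gases. Further isentropic examples come from Euler--Darboux
transformations \cite{Kap25}. Agafonov \cite{Ag} obtained a Laplace
criterion for diagonal systems of hydrodynamic type. To our knowledge,
it was not known whether invariants of high order can exist outside the
class \eqref{Lud}.

In this paper we show that they cannot, and we complete the
classification in all orders. In section \ref{S2} we prove the converse
of the theorem of \cite{KZ} and recall the facts about Laplace
invariants that we need. Section \ref{S3} contains the main result,
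Theorem \ref{T2}. It says that \eqref{MA} has a nonconstant invariant
only if \eqref{Lud} holds, and it lists all $F$ for which \eqref{MA} is
Darboux integrable. The key step is to test the Laplace sequence on
uniformly accelerated flows, which correspond to straight lines in the
$(m,p)$-plane. In section \ref{S4} we apply the result to the full
systems of gas dynamics and magnetohydrodynamics.

All statements are local. Equations of state and entropy distributions
are real analytic. An invariant is only required to be smooth on some
nonempty open subset of a jet space.

\section{Invariants of characteristics}\label{S2}

Consider a system for a vector function $u$ of $t$ and
$x=(x_1,\dots,x_n)$,
\begin{equation}
 u_t+\mathcal F(t,x,u,u_{x_1},\dots,u_{x_n})=0 .          \label{sys}
\end{equation}
Put $A_i=\partial\mathcal F/\partial u_{x_i}$ and
$\Delta(\xi_0,\xi)=\det(\xi_0E+\sum\xi_iA_i)$, where $E$ is the unit
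matrix. Total derivatives $D_t$, $D_{x_i}$ are always taken by virtue
of the system. A function $h$ of $t,x,u$ and the $x$-derivatives of $u$
up to order $k$ is said to have order $k\ge1$ if its gradient with
respect to the $k$-th derivatives does not vanish. Following \cite{KZ},
we call $h$ an invariant of characteristics if $\Delta(D_th,D_xh)=0$.
The ``if'' part of the next statement is Theorem 1 of \cite{KZ}.

\begin{theorem}\label{T1}
A function $h$ of order $k\ge1$ is an invariant of characteristics of
\eqref{sys} if and only if locally
\begin{equation}
 D_th+\lambda_1D_{x_1}h+\dots+\lambda_nD_{x_n}h=0         \label{adv}
\end{equation}
for some functions $\lambda_i(t,x,u,u_x)$. In this case the linear form
$\xi_0+\lambda\cdot\xi$ divides $\Delta$.
\end{theorem}

\begin{proof}
Fix a $k$-jet. The row
$S(\xi)=\sum_{|\nu|=k}h_{u_\nu}\xi^\nu$ is a nonzero polynomial. The
vector $(D_th,D_xh)$ is an affine function of the derivatives $u_\nu$
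with $|\nu|=k+1$. At $u_\nu=\xi^\nu e$, where $e$ is any column, its
linear part equals
\[
 \Big(-S(\xi)\sum\xi_iA_ie,\ \ \big(S(\xi)e\big)\,\xi\Big).
\]
Since $S(\xi)\ne0$ on an open set, $D_xh$ takes all values in
$\mathbb R^n$.

If \eqref{adv} holds, then
$S(\xi)\big(\sum\xi_iA_i-(\lambda\cdot\xi)E\big)=0$. Hence
$\Delta(-\lambda\cdot\xi,\xi)=0$ for all $\xi$. This gives the
divisibility and shows that $h$ is an invariant.

Conversely, let $h$ be an invariant. The values of $(D_th,D_xh)$ form
an affine subspace that lies in the cone $\Delta=0$ and projects onto
$\mathbb R^n$. As $\Delta(1,0)=1$, it is a hyperplane
$\xi_0+\lambda\cdot\xi=\lambda_0$. If $\lambda_0\neq0$, its dilations
would fill an open subset of the cone. So $\lambda_0=0$, and
\eqref{adv} holds. The vector $\lambda$ solves a linear system of rank
$n$ and therefore depends smoothly on the $k$-jet. Each $\lambda_i$ is
an eigenvalue of $A_i$, so it takes finitely many values over a fixed
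$1$-jet. Thus it is locally independent of the higher derivatives.
\end{proof}

For a quasilinear system the same proof covers functions $h(t,x,u)$
with $h_u\ne0$, with $\lambda=\lambda(t,x,u)$. For example, gas
dynamics has
\[
 \Delta=(\xi_0+u\cdot\xi)^n\big((\xi_0+u\cdot\xi)^2-c^2|\xi|^2\big),
\]
where $u$ is the velocity. The quadratic factor is irreducible for
$n\ge2$. In that case every invariant that involves the unknowns is
constant along particle paths. Acoustic invariants are therefore a
matter for one space variable, to which we now turn.

We shall use the cascade method of Laplace \cite{Dar2} for the equation
\begin{equation}
 W_{\alpha\beta}=Q(\alpha,\beta)W                         \label{Mou}
\end{equation}
with analytic $Q$. The next two lemmas are classical in substance
(compare \cite{Dar2,Crum,Tor}), and we prove them in the form needed
below. The Laplace invariants are
\[
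 H_0=Q,\qquad
 H_j=H_{j-1}-\big(\ln|H_0\cdots H_{j-1}|\big)_{\alpha\beta}.
\]
The sequence terminates at step $k$ if $H_k$ is its first identically
zero term. Put $\mu_j=(\ln|H_0\cdots H_{j-1}|)_\alpha$ and
\[
 W_0=W,\qquad W_1=W_\alpha,\qquad W_{j+1}=(D_\alpha-\mu_j)W_j .
\]
Induction gives $D_\beta W_{j+1}=H_jW_j$. An \emph{integral} of
\eqref{Mou} is a function $K$ of $\alpha,\beta,W$ and the unmixed
derivatives of $W$ such that $D_\beta K=0$.

\begin{lemma}\label{L1}
Where $H_0,\dots,H_{N-1}$ do not vanish, every integral of order at
most $N$ is a function of $\alpha$. If the sequence terminates at step
$k$, then, where $H_0,\dots,H_{k-1}$ do not vanish, the integrals are
exactly the functions of
$\alpha,W_{k+1},D_\alpha W_{k+1},D_\alpha^2W_{k+1},\dots$
\end{lemma}

\begin{proof}
The coefficient of the highest $\beta$-derivative in $D_\beta K$ shows,
by descent, that $K$ is independent of $\partial_\beta^jW$ for all
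$j\ge0$. In the coordinates $\alpha,\beta,W_1,\dots,W_N$ we then have
\[
 K_\beta+\sum_{j=1}^NH_{j-1}W_{j-1}K_{W_j}=0 .
\]
Differentiating with respect to $W_0,W_1,\dots$ in turn, we get
$K_{W_1}=\dots=K_{W_N}=0$, and then $K_\beta=0$. For the second
statement, repeat the argument with $W_1,\dots,W_k$ and the integrals
$D_\alpha^iW_{k+1}$ as coordinates.
\end{proof}

Let $\mathcal P_k$ be the set of functions
\begin{equation}
 q(\sigma)=-2\,(\ln|\theta|)'' ,                          \label{Pk}
\end{equation}
where $\theta$ is the Wronskian of a basis of a $k$-dimensional space
$U$ of functions of $\sigma$ such that $U''\subset U$. We put
$\mathcal P_0=\{0\}$. The elements of $U$ solve linear equations with
constant coefficients, so $q$ is an elementary function. These are the
multisoliton potentials together with their singular, trigonometric and
rational forms.

\begin{lemma}\label{L2}
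Let $Q=q(\sigma)$, $\sigma=\alpha+\beta$. The following conditions are
equivalent.

{\rm(a)} The Laplace sequence terminates at a step not exceeding $k$.

{\rm(b)} There are functions $b_j(\sigma)$, with $b_0=1$ and $b_j=0$
for $j>k$, such that
\begin{equation}
 b_{j+1}'=b_j''-qb_j,\qquad j\ge0 .                       \label{rec}
\end{equation}

{\rm(c)} $q\in\mathcal P_k$.

\noindent
When they hold, \eqref{Mou} has the integral
\begin{equation}
 J=\sum_{j=0}^kD_\alpha^{k-j}(b_jW_\alpha).               \label{J}
\end{equation}
\end{lemma}

\begin{proof}
For any $b_j(\sigma)$ with $b_0=1$ and $b_{k+1}=0$,
\[
 D_\beta J=\sum_{j=0}^kD_\alpha^{k-j}\big((b_{j+1}'-b_j''+qb_j)W\big).
\]
So $J$ is an integral if and only if \eqref{rec} holds, and (b) implies
(a) by Lemma \ref{L1}. To prove the converse we may assume that the
sequence terminates exactly at step $k$. Then the integral $W_{k+1}$
has the form \eqref{J}, with $b_j$ defined by
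\begin{equation}
 (\partial-\mu_k)\cdots(\partial-\mu_1)
 =\sum_{j=0}^k\partial^{k-j}\circ b_j,\qquad
 \partial=d/d\sigma .                                     \label{bj}
\end{equation}

Now put $P=\sum_{j=0}^k(-2)^{-j}b_j\partial^{k-j}$. The relations
\eqref{rec} say that $(\partial^2-q)P=P\partial^2$. This identity
implies that $U=\ker P$ is preserved by $\partial^2$. Since
$b_1=2\theta'/\theta$ and $q=-b_1'$, we obtain (c). Conversely, given
$U$, let $P$ be the monic operator with kernel $U$. Then $P\partial^2$
vanishes on $U$, so it is divisible by $P$ on the right. The three
leading coefficients show that the quotient is $\partial^2-q$, with $q$
given by \eqref{Pk}.
\end{proof}

\section{The Darboux method for a given entropy distribution}\label{S3}

In the Lagrangian variables $t,m$ the entropy is a function of $m$.
Once this function is given, the specific volume is a known function
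$V(m,p)$, and the equations of motion are
\begin{equation}
 u_t+p_m=0,\qquad f^2p_t+u_m=0,\qquad f=\sqrt{-V_p}.      \label{gas}
\end{equation}
We assume that $V$ is analytic and $V_p<0$ in a rectangle. We adjoin
the Eulerian coordinate $x$ and a potential $z$:
\begin{equation}
 x_t=u,\quad x_m=V,\qquad z_t=-p,\quad z_m=u .            \label{pot}
\end{equation}
If $m$ and $p$ are taken as independent variables, then $Z=z+pt$
satisfies \eqref{MA}.

The characteristic operators are $L_\pm=D_t\pm f^{-1}D_m$, and
$L_\pm u=\mp fL_\pm p$. Changing the signs of $t,u,z$ interchanges the
two families, so it is enough to study one of them. In this section an
\emph{invariant} is a solution of $L_-h=0$ that depends on $t,m,x,z$
and finitely many of the derivatives $u_j=\partial_m^ju$,
$p_j=\partial_m^jp$, $j\ge0$. Its order is counted with respect to $u$
and $p$. This definition includes the invariants of \eqref{MA} and
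those of the second order equation for $x(t,m)$.

Note that an invariant with $D_mh=0$ is constant. Indeed, by descent it
is independent of all $u_j,p_j$. Then $h_m+uh_z+Vh_x=0$ gives
$h_m=h_z=h_x=0$, and $L_-h=0$ gives $h_t=0$.

By Euler's relation for homogeneous functions, \eqref{Lud} is locally
equivalent to
\begin{equation}
 e_0(2f+mf_m+pf_p)=e_1f_m+e_2f_p                          \label{Lud2}
\end{equation}
with constants $e_i$ that are not all zero. If \eqref{Lud2} holds on an
open set, it holds in the whole rectangle. When $f$ has the form
\eqref{Lud}, we put
\[
 y=\ell_1/\ell_0,\qquad \sigma=\int F(y)\,dy,\qquad
 \tau=e_0(z-mu)+e_1u+e_2t,
\]
where the constants are fixed by
$\ell_0d\ell_1-\ell_1d\ell_0=e_0(m\,dp-p\,dm)-e_1dp+e_2dm$. Since
$d\sigma=f(\ell_0d\ell_1-\ell_1d\ell_0)$, we find
$L_\pm\tau=\pm L_\pm\sigma$. This gives the generalized Riemann
invariants of \cite{Lud}:
\begin{equation}
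 L_-(\sigma+\tau)=0,\qquad L_+(\sigma-\tau)=0 .           \label{GRI}
\end{equation}

Let $f$ be arbitrary again. On an analytic solution choose coordinates
$\alpha,\beta$ with $L_-\alpha=L_+\beta=0$. Then
$\partial_\alpha=t_\alpha L_+$ and $\partial_\beta=t_\beta L_-$. We
linearize \eqref{gas}, \eqref{pot} on this solution and write
$\varphi=\delta z$, $\chi=\delta x$ for the variations. Then
$\delta u=\varphi_m$, $\delta p=-\varphi_t$, and the linearized system
is $\chi_t=\varphi_m$, $\chi_m=f^2\varphi_t$, or
\begin{equation}
 \chi_\alpha=f\varphi_\alpha,\qquad
 \chi_\beta=-f\varphi_\beta .                             \label{lin}
\end{equation}
Eliminating $\chi$, we obtain \eqref{Mou} with
\begin{equation}
 W=\sqrt f\,\varphi,\qquad
 Q=(\sqrt f)_{\alpha\beta}/\sqrt f .                      \label{Q}
\end{equation}
The pairs $(\varphi,\chi)=(1,0)$, $(m,t)$, $(p,-u)$ satisfy
\eqref{lin}. Hence $\ell\sqrt f$ is a solution of \eqref{Mou} for every
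affine function $\ell(m,p)$.

The next lemma uses the linearization argument of \cite{Gour,SZ,AK}.
For our system one invariant of positive order turns out to be enough.

\begin{lemma}\label{L3}
If there is an invariant $h$ of order $n\ge1$, then on every analytic
solution the Laplace sequence of \eqref{Mou}, \eqref{Q} terminates at a
step not exceeding $n+2$.
\end{lemma}

\begin{proof}
First take a solution whose jets lie in the domain of $h$ and satisfy
$D_mh\neq0$. On it $h$ is a function of $\alpha$, and
$D_mh=\alpha_mh_\alpha$. Linearization of the identity $L_-h=0$ gives
$L_-\delta h=f_pf^{-2}\varphi_tD_mh$. So the expression
$\omega(h)=\delta h/h_\alpha$ satisfies
\begin{equation}
 D_\beta\,\omega(h)=t_\beta\alpha_mf_pf^{-2}\varphi_t .   \label{om}
\end{equation}
The right-hand side does not depend on $h$. After eliminating the mixed
derivatives we have
\[
 \omega(h)=\kappa\chi+\sum_{j=0}^{n+1}c_j\partial_\alpha^jW
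 +\sum_{j=1}^{n+1}d_j\partial_\beta^jW .
\]
Since $\alpha_t=\alpha_m/f$ and $\beta_t=-\beta_m/f$, the leading
coefficients are given by
\[
 h_\alpha c_{n+1}=\frac{\alpha_m^{n+1}}{\sqrt f}
   \Big(h_{u_n}-\frac{h_{p_n}}f\Big),\qquad
 h_\alpha d_{n+1}=\frac{\beta_m^{n+1}}{\sqrt f}
   \Big(h_{u_n}+\frac{h_{p_n}}f\Big).
\]
The values of $\chi$, $W$ and the unmixed derivatives of $W$ at a point
are arbitrary, while $\chi_\beta$ and $\varphi_t$ involve only
$W,W_\alpha,W_\beta$. Therefore \eqref{om} implies that all $d_j$
vanish, that $\kappa_\beta=0$, and, because $n+1\ge2$, that
$(c_{n+1})_\beta=0$. In particular $h_{p_n}=-fh_{u_n}\ne0$. Put
\[
 M=\big|h_{u_n}/\sqrt f\big|^{1/(n+1)} .
\]
We have shown that $M\alpha_m$ depends on $\alpha$ alone. By the
Cauchy--Kovalevskaya theorem every finite jet belongs to an analytic
solution. Hence the operator $MD_m$ maps invariants to invariants, and
$h_1=MD_mh$, $h_2=MD_mh_1$ are invariants of orders $n+1$ and $n+2$.

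Let $\Omega$ be the nonempty open set of jets on which $D_mh$, $D_mh_1$
and $D_mh_2$ do not vanish. On a solution with jets in $\Omega$ put
$K_i=\omega(h_i)-\omega(h)$, $i=1,2$. By \eqref{om}, $D_\beta K_i=0$.
The expression $K_i$ has order exactly $n+1+i$ in $W$, and it contains
$\chi$ with a coefficient $\kappa_i(\alpha)$. If $\kappa_1\equiv0$ we
take $K_1$. Otherwise we take $\kappa_1K_2-\kappa_2K_1$ on the set
$\kappa_1\neq0$. In both cases we get a nonzero linear integral of
\eqref{Mou} of order at most $n+3$, and this can be done inside any
open part of the solution. By Lemma \ref{L1}, there is no point of such
a solution at which $H_0,\dots,H_{n+2}$ are all nonzero.

It remains to pass to solutions outside $\Omega$. From
$m_\alpha=t_\alpha/f$ and $m_\beta=-t_\beta/f$ we get
$t_{\alpha\beta}=\varepsilon t_\alpha t_\beta$, where
$\varepsilon=D_tf/f$. Hence
$\partial_\alpha\partial_\beta=t_\alpha t_\beta\,\square$ with
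$\square=(L_-+\varepsilon)L_+$. It follows that
$H_j=t_\alpha t_\beta\widehat H_j$, where
\[
 \widehat H_0=\frac{\square\sqrt f}{\sqrt f},\qquad
 \widehat H_j=\widehat H_{j-1}
  -\square\ln|\widehat H_0\cdots\widehat H_{j-1}|
  -2j(D_t\varepsilon+\varepsilon^2).
\]
These are rational functions of $u_i,p_i$, $i\ge1$, with coefficients
analytic in $m,p$. Suppose that $H_0,\dots,H_{n+2}$ are all nonzero at
a point of some solution. Then $\widehat H_0,\dots,\widehat H_{n+2}$
are finite and nonzero on a dense open set of jets. This set meets
$\Omega$, which is a contradiction.
\end{proof}

For every $f$ the system \eqref{gas} has the uniformly accelerated
solutions
\begin{equation}
 p=am+a_0,\qquad u=-at,\qquad a,a_0\in\mathbb R .         \label{acc}
\end{equation}
An invariant may well be singular on them, but Lemma \ref{L3} still
applies.

\begin{lemma}\label{L4}
Suppose that on all solutions \eqref{acc} the Laplace sequence
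terminates at a step not exceeding a fixed number. Then $f$ has the
form \eqref{Lud}.
\end{lemma}

\begin{proof}
On a solution \eqref{acc} we may take $\alpha+\beta=\int f\,dm$ and
$\alpha-\beta=t$. Put
\[
 \eta=f^{-1/2},\qquad D=\partial_m+a\partial_p .
\]
A function $R(m,p,a)$ becomes a function of $\alpha+\beta$, with
derivative $R'=\eta^2DR$. In particular,
\[
 Q=\eta\,(1/\eta)''=-\eta^3D^2\eta .
\]
Let $\mathbb K$ be the field of quotients of analytic functions of
$m,p$. The prime is a derivation of the field $\mathbb K(a)$ that
preserves $\mathbb K[a]$. Every triple $(m,p,a)$ belongs to a solution
\eqref{acc}, so the Laplace sequence computed in $\mathbb K(a)$
terminates, say at step $k$. Formula \eqref{bj} gives elements
$b_j\in\mathbb K(a)$ that satisfy \eqref{rec} with $q=Q$. As before,
$b_j=0$ for $j>k$.

\emph{Step 1: $b_j$ is a polynomial in $a$ of degree at most $j$.}
Let $\pi\in\mathbb K[a]$ be irreducible. The ring $\mathcal O$ of
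fractions with no pole at $\pi$ is preserved by the derivation. Suppose
that $\pi$ divides $\pi'$. Then $R'/R\in\mathcal O$ for every nonzero
$R\in\mathbb K(a)$. So all $\mu_i$ lie in $\mathcal O$, and by
\eqref{bj} so do all $b_j$. Suppose that $\pi$ does not divide $\pi'$.
Then differentiation raises the order of a pole at $\pi$. Since $Q$ is
a polynomial, \eqref{rec} shows by induction that $b_j\in\mathcal O$.
Thus $b_j$ has no poles.

The derivation raises the degree of a rational function of $a$ by at
most one, so $\deg\mu_i^{(l)}\le l+1$. By \eqref{bj}, $b_j$ is a linear
combination of products of the $\mu_i^{(l)}$ in which the numbers $l+1$
add up to $j$. Hence $\deg b_j\le j$.

\emph{Step 2: the Hessian of $\eta$ is degenerate.}
The relation $b_1'=-Q$ reads $Db_1=\eta D^2\eta$. Therefore
$(D\eta)^2=D(\eta D\eta-b_1)$, and $\eta D\eta-b_1=R_0+aR_1$ with
$R_0,R_1\in\mathbb K$ by Step 1. Comparing powers of $a$ gives
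\[
 \eta_m^2=R_{0,m},\qquad 2\eta_m\eta_p=R_{0,p}+R_{1,m},\qquad
 \eta_p^2=R_{1,p}.
\]
Consequently,
\begin{equation}
 0=(\eta_m^2)_{pp}-2(\eta_m\eta_p)_{mp}+(\eta_p^2)_{mm}
  =2(\eta_{mp}^2-\eta_{mm}\eta_{pp}).                     \label{hess}
\end{equation}

\emph{Step 3: a second condition.} By \eqref{rec},
$b_2'=b_1''+b_1b_1'$ and $b_3'=b_2''+b_1'b_2$. Hence
\[
 T=b_3-b_2'-b_1b_2+b_1b_1'+\tfrac13b_1^3
\]
satisfies $T'=(b_1')^2=Q^2$. So $T$ is a polynomial in $a$ of degree at
most three, and
\begin{equation}
 DT=\eta^4(D^2\eta)^2 .                                   \label{DT}
\end{equation}
From now on we work on an open set where its coefficients are analytic.

Suppose first that $\eta_{pp}\equiv0$. By \eqref{hess},
$\eta=Cp+G(m)$ with a constant $C$. For $T=\sum_{j=0}^3T_ja^j$,
equation \eqref{DT} gives
\[
 T_{0,m}=\eta^4G_{mm}^2,\qquad
 T_{j,m}+T_{j-1,p}=0\quad(j=1,2,3),\qquad T_{3,p}=0 .
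\]
The last four equations imply $\partial_p^4T_0=0$, and then the first
gives $C^4G_{mm}^2=0$. So $\eta$ is either a function of $m$ or an
affine function. In both cases \eqref{Lud} holds with $\ell_0=1$.

Suppose now that $\eta_{pp}\ne0$, and take $m$ and $w=\eta_p$ as
coordinates. By \eqref{hess}, the functions $A=-\eta_m$ and
$B=m\eta_m+p\eta_p-\eta$ depend on $w$ alone. Denote $d/dw$ by a dot.
Differentiating $\eta=pw-mA-B$, we find
\[
 p=m\dot A+\dot B,\qquad
 \eta=m(w\dot A-A)+w\dot B-B .
\]
Put $X=p_w=m\ddot A+\ddot B\ne0$ and $\zeta=a-\dot A$. Then
\[
 \eta_w=wX,\qquad Dw=\zeta/X,\qquad D\zeta=-\ddot A\zeta/X,\qquad
 D^2\eta=\zeta^2/X .
\]
This time write $T=\sum_{j=0}^3T_j(m,w)\zeta^j$ and $T_{-1}=0$.
Equation \eqref{DT} becomes
\[
 XT_{j,m}-j\ddot AT_j+T_{j-1,w}=0\quad(0\le j\le3),\qquad
 T_{3,w}=\eta^4/X .
\]
Differentiating the equation with index $j$ exactly $j$ times in $m$,
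we get $X\partial_m^{j+1}T_j=-\partial_w\partial_m^jT_{j-1}$. By
induction, $T_j$ is a polynomial in $m$ of degree at most $j$. Hence
$\eta^4/X$ is a polynomial in $m$ of degree at most three.

Both $\eta$ and $X$ are affine in $m$. If $X$ has degree one, it must
divide $\eta$. If $X$ has degree zero, then so has $\eta$. Thus
$X=\nu(w)\eta$ with $\nu\neq0$. The equation $\eta_w=w\nu\eta$ now
gives $\eta=G(w)\ell_0$, where $\ell_0$ is an affine function of $m$.
Since $p_w=\nu G\ell_0$ and $p$ is affine in $m$, we have
$p=G_1(w)\ell_0+C_1m+C_0$ with $\dot G_1\ne0$. So $w$ is a function of
$\ell_1/\ell_0$, where $\ell_1=p-C_1m-C_0$, and
$f=\eta^{-2}$ has the form \eqref{Lud}.
\end{proof}

\begin{theorem}\label{T2}
The system \eqref{gas}, \eqref{pot} has a nonconstant invariant of some
order if and only if $f$ has the form \eqref{Lud}. Moreover, the
following conditions are equivalent.

{\rm(a)} The system is Darboux integrable, that is, it has two
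functionally independent invariants.

{\rm(b)} It has an invariant of positive order.

{\rm(c)} The function $f$ has the form \eqref{Lud}, and $F(y)$ is given
parametrically by
\begin{equation}
 F=\psi(\sigma)^2,\qquad y=\int\frac{d\sigma}{\psi(\sigma)^2},\qquad
 \psi''=q\psi,                                            \label{list}
\end{equation}
where $q\in\mathcal P_k$ for some $k\ge0$.
\end{theorem}

\begin{proof}
If \eqref{Lud} holds, then $\sigma+\tau$ is a nonconstant invariant. If
there is an invariant of positive order, then \eqref{Lud} follows from
Lemmas \ref{L3} and \ref{L4}. For the first statement it remains to
treat order zero. This is the classical case, except that $h$ may
depend on $x$.

Use $v=z-mu$ in place of $z$, and put $E_0=\partial_v$,
$E_1=\partial_u$, $E_2=\partial_t+u\partial_x$. For $h$ of order zero,
$L_-h=(L_-p)\,Y_1h-f^{-1}Y_2h$, where
\[
 Y_1=\partial_p+f(E_1-mE_0),\qquad
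 Y_2=\partial_m-f(E_2-pE_0)+V\partial_x .
\]
So an invariant is annihilated by $Y_1$, $Y_2$ and
\[
 [Y_1,Y_2]=(2f+mf_m+pf_p)E_0-f_mE_1-f_pE_2-2f^2\partial_x .
\]
Consider combinations of $E_0,E_1,E_2,\partial_x$ with coefficients
depending on $m,p$. Commutation with $Y_1$ or $Y_2$ preserves this
class and differentiates the first three coefficients in $p$ or $m$,
respectively. If \eqref{Lud2} fails, the first three coefficients of
$[Y_1,Y_2]$ are linearly independent analytic functions. The vector
formed by them and its derivatives then span $\mathbb R^3$ at every
point. Hence $h$ is annihilated by fields of the form
$E_i+g_i(m,p)\partial_x$, $i=0,1,2$. The commutator of the last two is
$\partial_x$, so $h$ is constant.

(a)$\Rightarrow$(b). Suppose that all invariants have order zero. Let
$h_1,\dots,h_r$ be independent invariants with $r\ge2$ as large as
possible. On a solution, the ratio $D_mh_i/D_mh_1$ is a function of
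$\alpha$, so it is an invariant (see \cite{Kap}). By maximality it
equals $R_i(h_1,\dots,h_r)$. A nonconstant first integral of the vector
field $\sum R_i\,\partial/\partial h_i$ is then a nonconstant invariant
annihilated by $D_m$. We have seen that this is impossible.

(b)$\Rightarrow$(c). We know that \eqref{Lud} holds. By \eqref{GRI}, on
a generic solution we may take $\alpha=(\sigma+\tau)/2$ and
$\beta=(\sigma-\tau)/2$. The function $\psi=\ell_0\sqrt f=\pm\sqrt F$
satisfies \eqref{Mou} and depends only on $\sigma=\alpha+\beta$. Hence
$Q=q(\sigma)$ with $q=\psi''/\psi$. By Lemmas \ref{L3} and \ref{L2},
$q\in\mathcal P_k$ for some $k$.

(c)$\Rightarrow$(a). With the same $\alpha,\beta$ we again have
$Q=q(\sigma)$, and $D_\alpha=(L_+\sigma)^{-1}L_+$. Complete
$\ell_0,\ell_1$ by $\ell_2$ to a basis of the affine functions. The
function $W=\ell_2\sqrt f$ satisfies \eqref{Mou}, so \eqref{J} defines
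an invariant $J$. Since $\sigma$ and $W=\psi(\sigma)\ell_2/\ell_0$ are
coordinates in the $(m,p)$-plane, $D_\alpha W=L_+W/L_+\sigma$ is a
nonconstant linear fractional function of $L_+p=(p_1-u_1/f)/f$. Up to
terms of lower order,
\[
 L_+(p_j-u_j/f)=2f^{-1}(p_{j+1}-u_{j+1}/f).
\]
Hence $J$ has order exactly $k+1$, and $D_\alpha J$ is an invariant of
order $k+2$. These two invariants are independent.
\end{proof}

\begin{remark}
The invariants $J$ and $D_\alpha J$ contain neither $x$ nor $z$. So
condition (c) is also necessary and sufficient for the Darboux
integrability of \eqref{MA}, of the system \eqref{gas} alone, and of
the second order equation for $x(t,m)$.
\end{remark}

As an example, take a polytropic gas, $p=A(m)\rho^\gamma$ with
$\gamma>1$. Here
\[
 f=\gamma^{-1/2}A^{1/(2\gamma)}p^{-(\gamma+1)/(2\gamma)} .
\]
In \eqref{Lud2} we must have $e_2=0$, and the remaining equation gives
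\begin{equation}
 A=\mathrm{const}\qquad\text{or}\qquad
 A=\mathrm{const}\cdot|m-m_0|^{1-3\gamma}.                \label{poly}
\end{equation}
The second distribution is that of Ludford and Martin \cite{LM}. By
Theorem \ref{T2}, no other analytic distribution admits a nonconstant
invariant of any order. In both cases \eqref{poly}, $\sqrt F$ is
proportional to $|\sigma|^{-N}$ with $N=(\gamma+1)/(2\gamma-2)$, so
that $H_j=\big(N(N+1)-j(j+1)\big)/\sigma^2$. Thus a polytropic flow is
Darboux integrable exactly when \eqref{poly} holds and $\gamma$ takes
one of the classical values $(2N+1)/(2N-1)$, $N=1,2,\dots$

\section{Applications to gas dynamics and magnetohydrodynamics}\label{S4}

We now regard the entropy as an unknown and consider the system
\begin{equation}
 \rho_t+(\rho u)_x=0,\qquad u_t+uu_x+p_x/\rho=0,\qquad
 s_t+us_x=0,                                              \label{full}
\end{equation}
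with $1/\rho=V(p,s)$ and $V_p=-(\rho c)^{-2}<0$. We allow $s$ to be a
vector. An \emph{acoustic invariant} is a function of $t,x,u,p,s$ and
their $x$-derivatives that is annihilated by $D_t+(u-c)D_x$. For
invariants of order zero, the condition in the first part of the next
theorem was found in \cite{Kap,KZ}.

\begin{theorem}\label{T3}
{\rm(i)} The system \eqref{full} has a nonconstant acoustic invariant
of some order if and only if $\rho c=g(p)$.

{\rm(ii)} Let $\rho c=g(p)$ and $V_s\not\equiv0$. Put
$\sigma=\int dp/g$ and $\alpha=(\sigma-u)/2$. An acoustic invariant of
order at most $k+1$ that is independent of $\alpha$ exists if and only
if
\begin{equation}
 q=(\sqrt g)_{\sigma\sigma}/\sqrt g\in\mathcal P_k .      \label{qg}
\end{equation}
Let $k$ be the least such number, and let $J$ be given by \eqref{J}
with
\[
 W=t\sqrt g,\qquad
 D_\alpha=(2c\,\alpha_x)^{-1}\big(D_t+(u+c)D_x\big).
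\]
Then near a generic point the acoustic invariants are exactly the
functions of $\alpha,J,D_\alpha J,D_\alpha^2J,\dots$
\end{theorem}

\begin{proof}
As jet coordinates we use the derivatives $u_j,p_j,s_j$ of $u,p,s$ with
respect to $D_m=\rho^{-1}D_x$. This change preserves orders. The
operator $D_t+(u-c)D_x$ becomes $L_-$, with $f$ replaced by
$\Phi(p,s)=1/(\rho c)$, and $L_-s_j=-s_{j+1}/\Phi$.

(i) If $\rho c=g(p)$, then $\alpha$ is an invariant. Conversely, let
$h$ be a nonconstant invariant. By descent on $j$, an invariant that
depends only on $t$ and the $s_j$ is constant. So at some point the
derivative of $h$ with respect to one of $x,u_j,p_j$ is nonzero.
Substitute for $s$ any analytic function $S(m)$ whose jet is near this
point. We obtain an invariant of \eqref{gas}, \eqref{pot} with
$f=\Phi(p,S(m))$, and it is not a function of $t$ and $m$ alone.

Suppose that $\Phi_s\not\equiv0$. After moving the point we may assume
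that $\Phi_s\cdot s_1\ne0$ there, and also that $\Phi_p\neq0$ unless
$\Phi_p\equiv0$. Fix one function $S$, and let $\bar p$ be the pressure
at the point. Then $v=\Phi(\bar p,s)$ is a parameter on the curve
$s=S(m)$. By reparametrizing this curve we can make $v(m)=f(m,\bar p)$
any analytic function whose finite jet lies in a certain open set. At
the same time $f_p(m,\bar p)=G(v)$, with a fixed function $G$.

Let $\Phi_p\ne0$, so that $G\neq0$. By Theorem \ref{T2} and
\eqref{Lud2}, the functions $v_m$, $mv_m+2v$ and $G(v)$ are linearly
dependent. Their Wronskian
\[
 \begin{vmatrix}
  v_m&2v&G\\
  v_{mm}&3v_m&G_vv_m\\
  v_{mmm}&4v_{mm}&G_vv_{mm}+G_{vv}v_m^2
 \end{vmatrix}
\]
therefore vanishes on an open set of jets. The coefficients of
$v_{mmm}$ and $v_{mm}^2$ give $2vG_v=3G$ and $2vG_v=4G$. This
contradicts $G\ne0$.

Let $\Phi_p\equiv0$. Then $f=v(m)$, which is \eqref{Lud} with
$\ell_0=1$, $\ell_1=m$ and $\sigma=\int v\,dm$. The invariant
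$t+\sigma$ is independent of $h$. By Theorem \ref{T2} and Lemma
\ref{L2}, the Laplace sequence of $q=(\sqrt v)_{\sigma\sigma}/\sqrt v$
terminates. But a finite jet of $v$ prescribes only the initial data of
this linear equation for $\sqrt v$ and a finite jet of $q$. So we can
choose $v$ for which $q$ is a nonzero polynomial in $\sigma$. Then
every $H_j$ is a rational function equal to $q+O(\sigma^{-2})$ at
infinity, and none of them is zero. This contradiction proves (i).

(ii) Now $V=A(s)-\int dp/g^2$ with nonconstant $A$, and $L_-u_j$,
$L_-p_j$ do not contain $s$ or its derivatives. By descent, an
invariant $h$ is independent of all $s_j$, $j\ge0$. After that, $s$
enters $L_-h$ only through the term $(u-gV)h_x$. Hence $h_x=0$.

Put $\beta=(\sigma+u)/2$. Where $\alpha_m\beta_m\ne0$ we have
\[
 D_\alpha=\frac{L_+}{2g\alpha_m},\qquad
 D_\beta=-\frac{L_-}{2g\beta_m}.
\]
The function $D_\alpha^jt$ has order $j$, and it depends on the $j$-th
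derivatives only through $D_m^j\alpha$. The same holds with $\beta$ in
place of $\alpha$. So for every $n$ the functions $\alpha,\beta$,
$W=t\sqrt g$ and $D_\alpha^jW$, $D_\beta^jW$, $1\le j\le n$, can
replace $t,u_j,p_j$, $0\le j\le n$, as coordinates. From
$m_\alpha=gt_\alpha$ and $m_\beta=-gt_\beta$ we get
$W_{\alpha\beta}=q(\alpha+\beta)W$, with $q$ as in \eqref{qg}. Thus the
acoustic invariants are exactly the integrals of this equation, and the
orders agree. Lemmas \ref{L1} and \ref{L2} complete the proof.
\end{proof}

In particular, the system \eqref{full} for a polytropic gas has no
nonconstant acoustic invariants of any order, because
$\rho c=\sqrt{\gamma p\rho}$ is not a function of $p$ alone.

Let us write out the first two cases of part (ii). For $k=0$ the
function $\sqrt g$ is affine in $\sigma$. This gives
$g=(C_1+C_2p)^{2/3}$, the first order case of \cite{Kap}. For $k=1$,
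up to a shift of $\sigma$, the new possibilities are $\theta=\sigma$,
$\cosh\kappa\sigma$, $\sinh\kappa\sigma$ and $\cos\kappa\sigma$, with a
constant $\kappa\ne0$. Accordingly,
\[
 \sqrt g=C_1\sigma^2+\frac{C_2}\sigma\quad(\theta=\sigma),\qquad
 \sqrt g=(C_1+C_2\sigma)\frac{\theta'}\theta-C_2\quad(\text{otherwise}).
\]
The equation of state and the second order invariant are
\[
 p=\int g\,d\sigma,\qquad \frac1\rho=A(s)-\int\frac{d\sigma}g,\qquad
 J=\Big(D_\alpha+\frac{2\theta'}\theta\Big)D_\alpha(t\sqrt g).
\]
The examples $g=p^{4/5}$ and $g=p^2$ of \cite{KZ} correspond to
$\theta=\sigma$ with $C_2=0$ and $C_1=0$, respectively.

\begin{remark}
In all these cases the operator $P$ from the proof of Lemma \ref{L2}
produces solutions, as in the isentropic theory \cite{Kap25}. For
arbitrary functions $R_\pm$ and $S$, put
\begin{gather*}
 t=g^{-1/2}P\big(R_+(\sigma+u)+R_-(\sigma-u)\big),\qquad
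 dm=-g\,(t_u\,d\sigma+t_\sigma\,du),\\
 s=S(m),\qquad dx=V\,dm+u\,dt .
\end{gather*}
These formulas define a solution of \eqref{full} wherever
$t_\sigma^2\ne t_u^2$.
\end{remark}

Finally, consider the one-dimensional magnetohydrodynamics equations
with a transverse field $B=(0,B_2,B_3)$, studied in \cite{KZ}. They
have the form \eqref{full}. The role of $s$ is played by the vector
formed by the entropy, the transverse velocity and $B/\rho$. The role
of $p$ is played by the total pressure
\[
 \Pi=p(\rho,s)+\vartheta\rho^2 ,
\]
where $s$ again denotes the entropy and $\vartheta$ is a fixed positive
multiple of $|B/\rho|^2$. We work in the hyperbolic region
$\Pi_\rho>0$. By Theorem \ref{T3}, a nonconstant magnetoacoustic
invariant can exist only if
\[
 \rho^2p_\rho+2\vartheta\rho^3=G(\Pi)
\]
for some function $G$. Differentiation in $\vartheta$ gives
$G'(\Pi)=2\rho$. This is impossible, since $\Pi$ and $\rho$ are
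independent. So for every analytic equation of state this system has no
nonconstant magnetoacoustic invariants of any order.

If the advected quantities are prescribed as functions of $m$, the
system reduces to \eqref{gas}. This reduction was written in \cite{KZ}
as a second order equation for the entropy. Theorem \ref{T2} gives all
of its analytic hyperbolic cases that are Darboux integrable.

\section{Conclusion}

We have found all analytic equations of state and entropy distributions
for which plane gas flows have acoustic invariants, and all those for
which the method of Darboux applies. Invariants of high order occur
only together with a generalized Riemann invariant, and they are
governed by the potentials \eqref{Pk}. In several space variables every
invariant of positive order is constant along a vector field and
belongs to a linear factor of the characteristic polynomial.

Some related questions are not treated here. The proof of Lemma
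\ref{L4} uses a family of exact solutions on which the linearized
equation depends on one variable and is polynomial in a parameter. It
would be interesting to find such families for cylindrical and
spherical flows, for steady plane flows with vorticity, and for
magnetohydrodynamics with a longitudinal field.

\end{document}
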